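\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The Periods of Rigid Secondary Classes\\ of Nilpotent Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
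We determine the values taken by the rigid secondary classes of Riemannian foliations of closed manifolds whose structural Lie algebra is nilpotent. Lazarov and Pasternack showed that these classes are constant under deformation, and Hurder posed the problem of showing that they are rational.

We prove that they need not be rational, and that their periods are exactly the real algebraic numbers. To show that the periods are algebraic, we replace the basic complex by a model made of polynomial simplicial forms, on which the derivations of the field $\R$ act. For the converse we use the Heisenberg group over a real number field $K$ to construct a foliation of codimension $8$ on which the periods of the rigid class $h_1p_1^2$ fill out $K$.
\end{abstract}

\chapter{Introduction}

In the 1970's, C.~Lazarov and J.~Pasternack \cite{LP1} introduced secondary characteristic classes for Riemannian foliations. If $\F$ is a Riemannian foliation of codimension $q$ on a manifold $M$, then the characteristic forms of its normal bundle vanish in degrees greater than $q$. When the normal bundle is framed, suitable products of Chern--Simons forms and characteristic forms are therefore closed, and they define a map
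\[
\Delta : H^*(RW_q)\to H^*(M;\R)
\]
on the cohomology of a truncated Weil algebra. Some of the resulting classes vary continuously with the foliation \cite{LP2}. Others, called rigid, are constant under every deformation.

Our object of study is the set of periods of the rigid classes, that is, of their values on rational homology classes. A characteristic number which cannot vary is often expected to be rational. J.~Cheeger and J.~Simons raised a question of this kind for flat bundles \cite{CS}, and A.~Reznikov proved a rationality theorem for flat bundles on projective varieties \cite{Rez}. P.~Baum and R.~Bott made the corresponding conjecture for residues of holomorphic foliations \cite{BB}; it is the subject of the recent preprint \cite{BB26}.

For Riemannian foliations, S.~Hurder showed that the secondary classes are linearly independent by means of an example in which every leaf is compact and every class is integral (see \cite{Hur}). On a closed manifold, the failure of the leaves to be compact is measured by P.~Molino's structural Lie algebra $\g$ \cite{Mol}. Y.~Carri\`ere proved that $\g$ is nilpotent when the leaves have polynomial growth \cite{Car}. In \cite[Problem 7.3]{Hur}, Hurder asks for a proof that all rigid secondary classes are rational when $\g$ is nilpotent. To our knowledge the problem has remained open.

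Our main result, Theorem~\ref{thm:main}, answers it in the negative and identifies the field that must replace $\Q$. When $\g$ is nilpotent, every period of a rigid class is an algebraic number. Conversely, for every number field $K\subset\R$ and every $m\geq2$ there is such a foliation of codimension $4m$ for which the set of periods of the rigid class $h_1p_1^m$ is exactly $K$. We also show that rationality does hold when all leaf closures have the same dimension, and when $M$ is simply connected.

A real number is algebraic precisely when every derivation $D$ of $\R$ annihilates it. As in the familiar rigidity arguments for flat bundles, we would like to regard $D$ as an infinitesimal deformation. However, $D$ does not act on smooth forms. We therefore pass to the polynomial simplicial forms of D.~Sullivan \cite{Sul}, on whose coefficients it does act. Nilpotency allows the basic complex to be rebuilt from such forms, one step of the lower central series at a time. The derivative of a rigid class then lies in a complex with no cohomology in the relevant degrees.

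The examples begin with the nilmanifold $Z$ of the Heisenberg group over $K$. Each embedding $w:K\to\C$ gives a connection $\theta_w$ for one and the same circle action on $Z$, and each satisfies $(d\theta_w)^{2m}=0$. The use of lattices to construct Lie foliations is classical (see E.~Ghys's appendix to \cite{Mol}), and D.~Lehmann observed that nilpotent Lie foliations need not be approximable by fibrations \cite{Leh}. A Lie foliation with its natural framing has a flat transverse connection, so another ingredient is needed. We couple the circle action to a weighted rotation of $S^3$, of the kind used in the residue calculations of \cite{BB,LP2}. On a dense open subset $Z\times(0,1)\times\SO(4m)$ of the resulting manifold, $h_1p_1^m$ is represented by
\[
\mu_1\wedge d(f^{2m})\wedge\theta\wedge(d\theta)^{2m-1},\qquad f(s)=\frac{2s-1}{1+s}.
\]
Here $\theta$ is the connection belonging to the inclusion $K\subset\R$, and $\mu_1$ is an invariant $3$-form on $\SO(4m)$. This class is defined over $K$, and we show that its Galois conjugates are linearly independent.

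Chapter 2 collects what we need about Riemannian foliations, secondary classes and simplicial forms.

Chapter 3 proves that the periods are algebraic, and treats the two cases in which they are rational.

Chapter 4 constructs the foliations attached to a number field.

Chapter 5 computes their periods and concludes with the main theorem.

\chapter{Preliminaries}

Throughout, $M$ is a closed connected manifold, $\F$ is a smooth transversely oriented Riemannian foliation of codimension $q\geq2$, and $G=\SO(q)$.

\section{Riemannian foliations}

Our references for this material are \cite[Chapters 4 and 5]{Mol} and \cite[Chapters 4 and 6]{MM}.

Let $\hat M\to M$ be the $G$-bundle of oriented orthonormal frames of the normal bundle. A local submersion onto a Riemannian $q$-manifold $U$ which defines $\F$ lifts to a submersion from an open set of $\hat M$ onto the frame bundle $\mathrm{Fr}(U)$. These lifts define a $G$-invariant foliation $\hat\F$ of $\hat M$.

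\begin{defn}
A \textit{framing} of $\F$ is a section of $\hat M\to M$. A \textit{transverse connection} is a connection form on $\hat M$ which is basic for $\hat\F$, that is, locally pulled back from a connection form on $\mathrm{Fr}(U)$.
\end{defn}

The Levi-Civita connections of the manifolds $U$ define a transverse connection.

\begin{thm}[Molino]\label{thm:molino}
There is a Lie algebra $\g$, the \textit{structural Lie algebra} of $\F$, with the following properties.
\begin{enumerate}
\item The leaf closures of $\hat\F$ are the fibers of a $G$-equivariant fibration $\hat M\to W$. On each fiber, $\hat\F$ is a Lie $\g$-foliation with dense leaves.
\item The transverse vector fields of $\hat\F$ are the sections of a transitive Lie algebroid $L\to W$ with isotropy algebras isomorphic to $\g$. The complex of basic forms of $\hat\F$ is $\Gamma(\Lambda L^*)$.
\item There is a locally constant sheaf on $M$ of Lie algebras of germs of transverse Killing fields, with stalks isomorphic to $\g$. At each point these fields span the tangent space of the leaf closure modulo that of the leaf. Their natural lifts do the same on $\hat M$.
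\end{enumerate}
\end{thm}

We call $\F$ \textit{nilpotent} if $\g$ is nilpotent. It is a \textit{Killing foliation} if the sheaf in (3) is constant, as is the case whenever $M$ is simply connected.

\section{Secondary classes}

Write $S=H^*(BG;\Q)=\Q[c_1,\ldots,c_l]$. The generators are $p_1,\ldots,p_l$ if $q=2l+1$, and $p_1,\ldots,p_{l-1},e$ if $q=2l$. Let $\Lambda$ be the exterior algebra over $\Q$ on generators $h_i$ of degree $\deg c_i-1$.

\begin{defn}
For $r\geq q$ let
\[
RW_q^r=(S/S^{>r})\otimes\Lambda,\qquad dh_i=c_i,\quad dc_i=0,
\]
and put $RW_q=RW_q^q$. A cocycle of $RW_q^{q+2}$ is called \textit{rigid}, as is its class in $H^*(RW_q)$.
\end{defn}

\begin{ex}\label{ex:rigid}
The rigid basis elements of \cite{LP1,Hur} are the monomials $h_Ic_J$ with $\deg c_i+\deg c_J>q+2$ for all $i\in I$. They are rigid in the above sense. In particular, for $q=4m$ the monomials $h_1h_Ip_1^m$, with $I\subset\{2,\ldots,l\}$, are rigid.
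\end{ex}

A connection $\omega$ on a principal $G$-bundle has characteristic forms $c_i(\omega)$, normalized to represent the classes $c_i$. It also has Chern--Simons forms $h_i(\omega)$ on the total space, with $dh_i(\omega)=c_i(\omega)$. All of these are universal polynomials in $\omega$ and $d\omega$. The restrictions $\mu_i$ of the $h_i(\omega)$ to a fiber represent primitive generators of $H^*(G;\Q)$, and $\int_{\SO(3)}\mu_1=\pm2$ when $q\geq3$.

Given two connections, integrate the identity $dh_i=c_i$ for the connection $t\omega+(1-t)\omega'$ over $t\in[0,1]$. This gives
\begin{equation}\label{eq:transgression}
c_i(\omega)-c_i(\omega')=db_i,\qquad h_i(\omega)-h_i(\omega')=b_i+de_i,
\end{equation}
where $b_i$ is $G$-basic and is a polynomial in the two connections and their differentials.

For a transverse connection, every polynomial of degree greater than $q$ in the forms $c_i(\omega)$ vanishes. Hence a cocycle $z\in RW_q^r$ determines a class $\hat\Delta(z)\in H^*(\hat M;\R)$.

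\begin{defn}
The \textit{secondary class} $\Delta(z)\in H^*(M;\R)$ of a framed foliation is the pullback of $\hat\Delta(z)$ by the framing. The \textit{periods} of a real cohomology class are its values on rational homology classes.
\end{defn}

\begin{thm}[Lazarov--Pasternack \cite{LP1}]\label{thm:LP}
If $z\in RW_q^{q+1}$ is a cocycle, then $\hat\Delta(z)$ is independent of the transverse connection. If $z$ is rigid, then $\Delta(z)$ is constant in any smooth one-parameter family of framed Riemannian foliations.
\end{thm}

\section{Simplicial forms}

A form on a simplicial set $X$ is a family of forms on its simplices which is compatible with faces and degeneracies. We write
\[
\Po_\Q(X)\subset\Po(X)\subset\A(X)
\]
for the algebras of rational polynomial, real polynomial and smooth forms. The last two may be taken with coefficients in a local system $U$ of finite-dimensional real vector spaces. They are exact functors of $U$. By the simplicial de Rham theorem \cite{Sul,Hal,Dup}, integration identifies the cohomology of $\Po_\Q(X)$ with $H^*(X;\Q)$, and that of both $\Po(X;U)$ and $\A(X;U)$ with $H^*(X;U)$.

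For a manifold we apply these constructions to its smooth singular complex. Ordinary differential forms then map quasi-isomorphically to $\A$. We write $\A_{[0,1]}(X)$ for the compatible families of smooth forms on the products of the simplices with $[0,1]$. Restriction to either end is a quasi-isomorphism onto $\A(X)$, and the two restrictions agree in cohomology. The same is true with coefficients.

\begin{rmk}\label{rmk:D}
A derivation $D$ of the field $\R$ acts on the coefficients of polynomial forms. This gives a derivation of $\Po(X)$ which commutes with $d$ and with integration over simplices, and which vanishes on $\Po_\Q(X)$. For every transcendental $x\in\R$ there is a derivation with $Dx=1$. Consequently, a closed form $\alpha\in\Po(X)$ has algebraic periods if $D\alpha$ is exact for every $D$.
\end{rmk}

\chapter{Algebraicity of the periods}

We now show that the rigid classes of a nilpotent foliation have algebraic periods. Throughout the chapter $\g$ is nilpotent. We fix $r\in\{q+1,q+2\}$, a cocycle $z\in RW_q^r$ of degree $n$, and a lift $\tilde z\in S\otimes\Lambda$. Thus $d\tilde z\in S^{>r}\otimes\Lambda$.

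\section{Models for a secondary class}

Let $A$ be a differential graded $S$-module. Give $A\otimes\Lambda$ the differential determined by that of $A$ and by $dh_i=c_i$.

\begin{lem}\label{lem:koszul}
Suppose that $H^j(A)=0$ for $a\leq j\leq b$. Then every cocycle of degree $b$ in $A^{\geq a}\otimes\Lambda$ is the differential of an element of $A^{\geq a-1}\otimes\Lambda$.
\end{lem}

\begin{proof}
Write the cocycle as $\sum x_Ih_I$. The coefficients $x_I$ with $I$ of greatest length are closed, and their degrees lie between $a$ and $b$. Write them as $x_I=dy_I$ and subtract $d(\sum y_Ih_I)$. Since multiplication by $c_i$ raises degrees, the result is again in $A^{\geq a}\otimes\Lambda$. It involves only shorter $I$, so we conclude by induction.
\end{proof}

\begin{defn}\label{def:model}
A \textit{model} consists of a homomorphism $\varphi:A\to T$ of commutative differential graded $\Q$-algebras, cocycles $c_i\in A$, and elements $h_i\in T$ with $dh_i=\varphi(c_i)$, such that
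\[
H^j(A)=0\qquad\text{for } r\leq j\leq n+1.
\]
The map $\varphi$ extends to $A\otimes\Lambda\to T$. By Lemma~\ref{lem:koszul} there is a $y\in A^{\geq r}\otimes\Lambda$ with $dy=d\tilde z$. The \textit{class of the model} is
\[
\kappa=[\varphi(\tilde z-y)]\in H^n(T).
\]
\end{defn}

By the same lemma, two choices of $y$ differ by a coboundary. So $\kappa$ is well defined, and it is natural for maps of models. In particular, $\kappa$ is unchanged if we precompose $\varphi$ with a map $A'\to A$, provided that the $c_i$ lift to cocycles of $A'$ and that $A'$ also satisfies the vanishing condition.

\begin{lem}\label{lem:change}
The class $\kappa$ is unchanged when $c_i$ and $h_i$ are replaced by $c_i+db_i$ and $h_i+\varphi(b_i)+de_i$, where $b_i\in A$ and $e_i\in T$.
\end{lem}

\begin{proof}
The map $A[t,dt]\to T[t,dt]$, with the elements $c_i+d(tb_i)$ and $h_i+t\varphi(b_i)+d(te_i)$, is a model. Evaluation at $t=0$ and at $t=1$ gives the two models in question, and these evaluations agree in cohomology.
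\end{proof}

\section{The Borel construction}

Choose $N$ larger than $n+1$ and larger than every $\deg c_i$. Let $E$ be an $N$-connected Stiefel manifold with its free action of $G$, and put
\[
Y=\hat M\times E,\qquad B=(W\times E)/G.
\]
There is a natural map $Y\to B$, and $H^n(Y;\Q)=H^n(\hat M;\Q)$. We use this identification to regard $\hat\Delta(z)$ as a class on $Y$.

The fundamental vector fields of $G$ are sections of the transitive algebroid $L\times TE$. Let $\Ob\subset\Omega(Y)$ be the algebra of $G$-basic elements of $\Gamma(\Lambda(L\times TE)^*)$. Since $G$ acts freely on $W\times E$, we have $\Ob=\Gamma(\Lambda L_B^*)$, where
\[
L_B=\big((L\times TE)/\so(q)\big)/G
\]
is a transitive algebroid over $B$ with isotropy algebras isomorphic to $\g$. In particular $\Ob$ contains $\Omega(B)$. For a flat vector bundle $U$ on $B$, let $\Ob(U)$ denote this complex with coefficients in $U$.

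\begin{lem}\label{lem:vanishing}
For every $U$ we have $H^j(\Ob(U))=0$ when $q<j\leq N$.
\end{lem}

\begin{proof}
As $E$ is simply connected, the pullback of $U$ to $W\times E$ comes from a $G$-equivariant flat bundle $\hat U$ on $W$. The fundamental fields are pointwise independent in $L$. Hence $(L\times TE)/\so(q)$ contains $TE$, and the quotient $L/\so(q)$ has rank $q$.

Filter $\Ob(U)$ by the number of factors from $(L/\so(q))^*$. The graded pieces are indexed by $0\leq p\leq q$. The $p$-th is the $G$-invariant part of the de Rham complex along $E$ with values in $\Lambda^p(L/\so(q))^*\otimes\hat U$. The Hodge homotopy operator of an invariant metric on $E$ commutes with $G$ and preserves smooth dependence on the point of $W$. It shows that each piece is exact in $E$-degrees $1,\ldots,N$. A term of total degree $j$, with $q<j\leq N$, has $E$-degree in this range.
\end{proof}

\begin{defn}
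Let $V_1,\ldots,V_\ell$ be local systems on $B$, placed in degree $1$. A \textit{triangular algebra} over $\A(B)$ is the last term of a sequence of differential graded algebras
\[
C_i=\A\big(B;\Lambda(V_1\oplus\cdots\oplus V_i)\big),\qquad 0\leq i\leq\ell,
\]
of the following form. For each $i\geq1$ there is a $2$-cocycle $k_i\in C_{i-1}(V_i^*)$, and the differential of $C_i$ extends that of $C_{i-1}$ by $dv=k_i(v)$ on flat sections $v$ of $V_i$. As above, parentheses indicate coefficients. Triangular algebras over $\Po(B)$ and over $\Omega(B)$ are defined in the same way.
\end{defn}

Homomorphisms from a triangular algebra will always be defined simplex by simplex, so that they extend to all coefficients. To extend such a homomorphism from $C_{i-1}$ to $C_i$ is to choose a primitive, with coefficients in $V_i^*$, of the image of $k_i$.

\begin{lem}
The algebra $\Ob$ is triangular over $\Omega(B)$.
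\end{lem}

\begin{proof}
Let $\g^1\supset\g^2\supset\cdots\supset\g^{\ell+1}=0$ be the lower central series of the isotropy bundle of $L_B$. These subbundles are ideals of $L_B$. Let $F_i\subset L_B^*$ be the annihilator of $\g^{i+1}$. Then $F_0=T^*B$, and each $\Gamma(\Lambda F_i)$ is closed under $d$. Choose splittings $F_i=F_{i-1}\oplus V_i$.

For a section $v$ of $V_i$, and for $a\in\g^1$ and $b\in\g^i$, we have $dv(a,b)=-v([a,b])=0$. It follows that
\[
dv=\nabla v+k_i(v),\qquad \nabla v\in\Gamma(T^*B\otimes V_i),\quad k_i(v)\in\Gamma(\Lambda^2F_{i-1}).
\]
By the Leibniz rule, $\nabla$ is a connection and $k_i$ is a tensor. The identity $d^2=0$ says that $\nabla$ is flat and that $k_i$ is a cocycle.
\end{proof}

Let $C$ be the triangular algebra over $\A(B)$ with the same $V_i$ and $k_i$. The inclusion $\Ob\subset\Omega(Y)$ extends to $\varphi:C\to\A(Y)$. Filtering $C_i(U)$ by the exterior degree in $V_i$ gives the quotients $C_{i-1}(\Lambda^jV_i\otimes U)$. By induction on $i$, the map $\Ob(U)\to C(U)$ is therefore a quasi-isomorphism for every $U$.

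\begin{prop}\label{prop:rational}
There are rational forms $c_i'\in\Po_\Q(B)$ and $h_i'\in\Po_\Q(Y)$ such that $(\varphi:C\to\A(Y),c_i',h_i')$ is a model with class $\hat\Delta(z)$.
\end{prop}

\begin{proof}
Let $\omega$ be a transverse connection. By Lemma~\ref{lem:vanishing}, $(\varphi,c_i(\omega),h_i(\omega))$ is a model. In it $d\tilde z=0$, so we may take $y=0$, and its class is $\hat\Delta(z)$.

Let $\omega_E$ be a connection on $E\to E/G$. The forms $b_i$ of \eqref{eq:transgression} for the pair $\omega,\omega_E$ belong to $\Ob$. By Lemma~\ref{lem:change} we may replace $\omega$ by $\omega_E$.

The classes $c_i$ are rational, so $c_i(\omega_E)=c_i'+db_i'$ with $c_i'\in\Po_\Q(E/G)$ and $b_i'\in\A(E/G)$. Since $E$ is $N$-connected, we can write $c_i'=dh_i'$ with $h_i'\in\Po_\Q(E)$, and the closed form $h_i(\omega_E)-h_i'-b_i'$ is exact. Pull these forms back to $B$ and $Y$, and apply Lemma~\ref{lem:change} again.
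\end{proof}

\section{Derivations}

\begin{prop}\label{prop:polynomial}
There are a triangular algebra $C'$ over $\Po(B)$ and a homomorphism $\varphi':C'\to\Po(Y)$ extending the pullback of forms, with the following properties.
\begin{enumerate}
\item $H^j(C'(U))=0$ for all $U$ and $q<j\leq N$.
\item The model $(\varphi',c_i',h_i')$ has class $\hat\Delta(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T\subset\A_{[0,1]}(Y)$ consist of the forms whose restriction at $0$ is polynomial. The restrictions $\mathrm{ev}_0:T\to\Po(Y)$ and $\mathrm{ev}_1:T\to\A(Y)$ are surjective quasi-isomorphisms, with any coefficients.

We construct by induction triangular algebras $C_i'$ on the local systems $V_1,\ldots,V_i$, together with maps
\[
\psi:C_i'\to C_i,\qquad \Phi:C_i'\to T,\qquad \mathrm{ev}_1\Phi=\varphi\psi,
\]
such that $\psi$ is a quasi-isomorphism with any coefficients. For $i=0$ take $C_0'=\Po(B)$, with the inclusion and the pullback.

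For the inductive step, choose a cocycle $k_i'\in C_{i-1}'(V_i^*)$ and an element $b\in C_{i-1}(V_i^*)$ with $\psi(k_i')=k_i+db$. Define $C_i'$ by means of $k_i'$, and put $\psi(v)=v+b(v)$. The filtration by exterior degree in $V_i$ shows that $\psi$ remains a quasi-isomorphism with any coefficients. The restriction of $\varphi\psi$ to $V_i$ is a primitive of $\mathrm{ev}_1\Phi(k_i')$. Since $\mathrm{ev}_1$ is a surjective quasi-isomorphism, this primitive lifts to a primitive of $\Phi(k_i')$, which extends $\Phi$ to $C_i'$.

Put $C'=C_\ell'$ and $\varphi'=\mathrm{ev}_0\Phi$. Assertion (1) follows from Lemma~\ref{lem:vanishing}. The model $(\Phi,c_i',h_i')$ maps both to $(\varphi',c_i',h_i')$ and to the model of Proposition~\ref{prop:rational}, which proves (2).
\end{proof}

\begin{lem}\label{lem:differentials}
Let $D$ be a derivation of $\R$. There are a differential graded $C'$-module $\D$ and $\Po_\Q(B)$-linear chain maps
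\[
C'\xrightarrow{\ \delta\ }\D\xrightarrow{\ \varepsilon\ }\Po(Y)
\]
such that $\varepsilon\delta=D\varphi'$, $\delta(1)=0$, and $H^j(\D)=0$ for $q+2\leq j\leq N$.
\end{lem}

\begin{proof}
Over a simplex of $B$, define $\D$ to be the graded $C'$-module generated by a symbol $\mathbf{1}$ of degree zero and symbols $\delta a$, for $a\in C'$. We impose that $\delta$ is additive and of degree zero, and that
\[
\delta(ab)=(\delta a)b+a\,\delta b,\qquad \delta p=(Dp)\mathbf{1}\quad\text{for polynomial forms } p.
\]
This module is free on $\mathbf{1}$ and the $\delta v$, where $v$ runs through a basis of flat sections of $V=\bigoplus V_i$. Put $d\mathbf{1}=0$ and $d\delta a=\delta da$. This is consistent because $D$ commutes with $d$. Define
\[
\varepsilon(a\mathbf{1})=\varphi'(a),\qquad \varepsilon(a\,\delta b)=\varphi'(a)\,D\varphi'(b).
\]
These definitions are compatible with the simplicial operators, and we pass to global sections. All assertions but the last are now clear.

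As a graded space, $\D$ consists of the polynomial forms with values in a local system, namely the $\Lambda V$-module generated by $\mathbf{1}$ and the $\delta v$. Let $\D_i$ correspond to the submodule generated by $\mathbf{1}$ and $\delta V_1,\ldots,\delta V_i$. Then $\D_0\cong C'$. For a flat section $v$ of $V_i$ and $x\in\R$ we have
\[
d\delta v=\delta k_i'(v)\in\D_{i-1},\qquad \delta(xv)-x\,\delta v\in\D_0.
\]
Hence the $\D_i$ are subcomplexes, and $\D_i/\D_{i-1}$ is $C'(V_i)$ with its degrees raised by one. The last assertion follows from Proposition~\ref{prop:polynomial}(1).
\end{proof}

\begin{thm}\label{thm:algebraic}
If $\F$ is nilpotent and $z$ is rigid, then all periods of $\hat\Delta(z)$ are algebraic.
\end{thm}

\begin{proof}
Here $r=q+2$. By Proposition~\ref{prop:polynomial}, the class $\hat\Delta(z)$ is represented by $\alpha=\varphi'(\tilde z-y)$, where $y\in (C')^{\geq q+2}\otimes\Lambda$ and $dy=d\tilde z$.

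Let $D$ be a derivation of $\R$. The forms $c_i'$ and $h_i'$ are rational, so $\delta$ and $\varepsilon$ extend to chain maps
\[
C'\otimes\Lambda\to\D\otimes\Lambda\to\Po(Y)
\]
with composite $D\varphi'$, and $\delta\tilde z=0$. Thus $\delta y$ is a cocycle in $\D^{\geq q+2}\otimes\Lambda$. It is exact by Lemmas~\ref{lem:koszul} and~\ref{lem:differentials}. Therefore $D\alpha=-\varepsilon(\delta y)$ is exact, and Remark~\ref{rmk:D} applies.
\end{proof}

\section{Two cases of rationality}

\begin{prop}\label{prop:regular}
Suppose that $\F$ is nilpotent and that all its leaf closures have the same dimension. Then $\hat\Delta(z)$ is rational for every cocycle $z\in RW_q^{q+1}$.
\end{prop}

\begin{proof}
Let $X$ be a germ in the sheaf of Theorem~\ref{thm:molino}(3) which vanishes at a point of a local transversal. Its linear part at that point is skew-symmetric. On the tangent space of the leaf closure it is induced, up to sign, by $\mathrm{ad}\,X$, and so it is nilpotent there. On the quotient by that tangent space it is zero, because the leaf closures form a foliation to which $X$ is tangent. A nilpotent skew-symmetric map is zero. So the Killing field $X$ has vanishing $1$-jet, and $X=0$.

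It follows that no nonzero vertical vector of $\hat M\to M$ is tangent to a leaf closure of $\hat\F$. Hence $G$ acts locally freely on $W$. The quotient is an orbifold of dimension at most $q$, so $H^j(B;\Q)=0$ for $q<j\leq N$. Take $r=q+1$. Then $(\Po_\Q(B)\to\Po_\Q(Y),c_i',h_i')$ is itself a model. Its class is rational, and it maps to the model of Proposition~\ref{prop:rational}.
\end{proof}

\begin{cor}\label{cor:killing}
The rigid secondary classes of a framed Killing foliation are rational. In particular, this holds for every framed Riemannian foliation of a closed simply connected manifold.
\end{cor}

\begin{proof}
A Killing foliation of a closed manifold can be joined, by a smooth family of Riemannian foliations, to one whose leaves are all closed. This is due to A.~Haefliger and E.~Salem \cite{HS}; see \cite{CT} for the form stated here. The framing extends along the family. Now apply Theorem~\ref{thm:LP}, and Proposition~\ref{prop:regular} with $\g=0$.
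\end{proof}

\chapter{Foliations from Heisenberg groups}

We now attach a framed nilpotent foliation to a number field $K\subset\R$. Fix $m\geq2$ and put
\[
q=4m,\qquad k=2m-1.
\]

\section{The nilmanifold $Z$}

For a commutative ring $R$, let $H(R)=R^k\times R^k\times R$ be the Heisenberg group, with product
\[
(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+x\cdot y').
\]
Let $O_K$ be the ring of integers of $K$. Write $K\otimes_\Q\R=\R\times K'$, where the first factor corresponds to the inclusion $K\subset\R$. Then $H(K\otimes\R)=H(\R)\times H(K')$.

\begin{defn}
Let $Z=H(O_K)\backslash H(K\otimes\R)$. This is a closed oriented manifold, on which $H(K')$ acts on the right. The circle $\R/\Z$ acts by $z\mapsto z+1\otimes t$. This action is free and commutes with $H(K')$.
\end{defn}

The forms $dx$, $dy$ and $dz-x\cdot dy$ are left invariant and have coefficients in $K\otimes\R$. Applying an embedding $w:K\to\C$ gives complex-valued forms $dx_w$, $dy_w$ and $\theta_w$ on $Z$. Put $\sigma_w=d\theta_w$. Every $\theta_w$ is invariant under the circle and takes the value $1$ on its generator. Moreover
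\begin{equation}\label{eq:nilpotent}
\sigma_w=-\sum_{j=1}^k dx_{j,w}\wedge dy_{j,w},\qquad \sigma_w^{k+1}=0.
\end{equation}
We omit the subscript when $w$ is the inclusion $K\subset\R$. The forms $dx$, $dy$ and $\theta$ are then real, and they are basic for the action of $H(K')$.

\begin{lem}\label{lem:zeta}
The forms $\zeta_w=\theta_w\wedge\sigma_w^k$ are closed, and their classes are the images, under the embeddings $w$, of a single element of $H^{2k+1}(Z;K)$. Furthermore $\int_Z\bigwedge_w\zeta_w\neq0$.
\end{lem}

\begin{proof}
Regard the Lie algebra of $H(K)$ as a Lie algebra over $\Q$. By the rational form of Nomizu's theorem \cite{Nom,Sul}, its cohomology is identified with $H^*(Z;\Q)$ by means of invariant forms. The expression $(dz-x\cdot dy)\wedge(-\sum dx_j\wedge dy_j)^k$ is a $K$-valued cocycle on this Lie algebra, and its image under $w$ is $\zeta_w$.

Up to a nonzero constant, $\zeta_w$ is the product of $\theta_w$ and all the components of $dx_w$ and $dy_w$. As $w$ varies, these $1$-forms make up a basis of the complex invariant $1$-forms. So $\bigwedge_w\zeta_w$ is a nonzero invariant form of top degree.
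\end{proof}

\section{The foliation}

Let $J\in\so(q)$ be the generator of the rotations of the last two coordinates. The torus $\mathbb{T}=\R^2/\Z^2$ has the characters
\[
\lambda(t)=2t_1-t_2,\qquad \chi(t)=t_1+t_2.
\]
Let $t\in\mathbb{T}$ act on $Z$ through $\lambda(t)\in\R/\Z$. Let it act on the unit sphere $S^3\subset\C^2$ by $(z_1,z_2)\mapsto(e^{2\pi it_1}z_1,e^{2\pi it_2}z_2)$, and on $G$ by left multiplication by $\rho(t)=\exp(2\pi\chi(t)J)$.

An element which fixes a point of $S^3$ has $t_1=0$ or $t_2=0$. If it also satisfies $\chi(t)=0$, then it is trivial. So $\mathbb{T}$ acts freely on $S^3\times G$.

\begin{defn}
Let $P=(Z\times S^3\times G)/\mathbb{T}$. This is a closed connected oriented manifold with a right action of $H(K')\times G$.
\end{defn}

\begin{prop}\label{prop:foliation}
The orbits of $H(K')\times G$ form a framed Riemannian foliation $\F_K$ of $P$ of codimension $q$. Its leaves have polynomial growth. Its structural Lie algebra is the Lie algebra of $H(\R)$ if $K\neq\Q$, and is zero if $K=\Q$.
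\end{prop}

\begin{proof}
On $Z\times S^3$ consider the forms
\[
\gamma=z_1dz_2-2z_2dz_1+2\pi i\,z_1z_2\,\theta,\qquad
\vartheta=(dx,\,dy,\,\mathrm{Re}\,\gamma,\,\mathrm{Im}\,\gamma).
\]
On the fundamental field of $t\in\R^2$, the form $\gamma$ takes the value $2\pi iz_1z_2(t_2-2t_1+\lambda(t))=0$. Also $t^*\gamma=e^{2\pi i\chi(t)}\gamma$. Hence the $\R^q$-valued form $\vartheta$ is horizontal for $H(K')\times\mathbb{T}$, is invariant under $H(K')$, and satisfies $t^*\vartheta=\rho(t)\vartheta$.

The kernel of $z_1dz_2-2z_2dz_1$ in $\C^2$ is the complex line through $(z_1,2z_2)$, which is transverse to $S^3$. So $\gamma$ maps each tangent space of $S^3$ onto $\C$, and $\vartheta$ has rank $q$ everywhere.

The action of $H(K')\times\mathbb{T}$ on $Z\times S^3$ is locally free. Indeed, if a fundamental field vanishes at a point, then evaluating $\theta$ gives $\lambda(t)=0$. The circle $\ker\lambda$ acts on $S^3$ with weights $(1,2)$, so $t=0$. Finally, $H(K')$ acts locally freely on $Z$. The orbits have codimension $(2k+1)+3-2=q$, so $\ker\vartheta$ is their tangent bundle.

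Writing $g$ for the coordinate on $G$, we conclude that $g^{-1}\vartheta$ descends to $P$ and defines $\F_K$. This form is invariant under $H(K')$, and $G$ transforms it by orthogonal matrices. It is therefore an orthonormal coframe for a transverse metric, and it gives the framing.

A local submersion onto $U$ defining $\F_K$, together with the framing, gives a map from an open set of $P$ to $\mathrm{Fr}(U)$. This map is locally $G$-equivariant, and hence a submersion. It is constant along the orbits of $H(K')$. By a count of dimensions,
\begin{equation}\label{eq:frames}
\text{$\mathrm{Fr}(U)$ is locally the quotient of $P$ by the orbits of $H(K')$.}
\end{equation}
Identify $\hat P$ with $P\times G$ by the framing. Then \eqref{eq:frames} says that $\hat\F_K$ is the pullback of the orbit foliation of $H(K')$ under the action map $P\times G\to P$.

The orbits of $H(K')$ lie in the fibers $Z$ of $P\to(S^3\times G)/\mathbb{T}$. On $Z$ they form a Lie $H(\R)$-foliation with holonomy group $H(O_K)\subset H(\R)$. If $K\neq\Q$, then $O_K$ is dense in $\R$, so this foliation has dense leaves. If $K=\Q$, its leaves are points. This identifies the structural Lie algebra. The leaves of $\F_K$ have polynomial growth because $H(K')$ is nilpotent and $G$ is compact.
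\end{proof}

\section{A transverse connection}

On $S^3$ put $s=|z_2|^2$, and write $z_j=|z_j|e^{2\pi i\phi_j}$. The forms $(1-s)d\phi_1$ and $s\,d\phi_2$ are smooth. Define
\[
f=\frac{2s-1}{1+s},\qquad
\eta=\frac{3\big((1-s)\,d\phi_1+s\,d\phi_2\big)}{1+s}+f\theta\in\Omega^1(Z\times S^3).
\]

\begin{lem}\label{lem:connection}
The form $\omega=g^{-1}dg-2\pi\eta\,g^{-1}Jg$ descends to $P$, where it is the pullback of a transverse connection by the framing. It satisfies $p_1(\omega)=(d\eta)^2$.
\end{lem}

\begin{proof}
Where $0<s<1$ we have
\[
\eta=d\phi_1+d\phi_2+f\cdot(\theta-2\,d\phi_1+d\phi_2).
\]
So $\eta$ is $\mathbb{T}$-invariant and takes the value $\chi(t)$ on the fundamental field of $t$. Hence $\omega$ is basic for $\mathbb{T}$. It is a connection form for the right action of $G$, and it is basic for $H(K')$. By \eqref{eq:frames} it is locally pulled back from a connection form on $\mathrm{Fr}(U)$.

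Its curvature is $\Omega=-2\pi\,d\eta\,g^{-1}Jg$. Therefore $p_1(\omega)=-\frac{1}{8\pi^2}\mathrm{tr}\,\Omega^2=(d\eta)^2$.
\end{proof}

\chapter{Periods of the rigid classes}

It remains to evaluate the rigid classes of Example~\ref{ex:rigid} on $\F_K$. We keep the notation of Chapter 4, and fix a subset $I\subset\{2,\ldots,2m\}$, possibly empty.

\section{Computation of the class}

Let $P^\circ\subset P$ be the open set where $0<s<1$. Its complement has measure zero. The slice $\phi_1=\phi_2=0$ identifies it with $Z\times(0,1)\times G$.

\begin{defn}
Choose $\varrho\in C_c^\infty(0,1)$ with integral $1$. For an embedding $w:K\to\C$, let $u_{I,w}\in H^*(P;\C)$ be the class of the closed form
\[
\mu_1\wedge\mu_I\wedge\varrho(s)\,ds\wedge\zeta_w,
\]
extended by zero from $P^\circ$ to $P$.
\end{defn}

The K\"unneth isomorphism and the map $H_c^*(P^\circ)\to H^*(P)$ are defined over $\Q$. By Lemma~\ref{lem:zeta} there is therefore a class $u_I\in H^*(P;K)$ with $w(u_I)=u_{I,w}$ for all $w$. We regard $u_I$ as a real class through the inclusion $K\subset\R$.

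\begin{prop}\label{prop:formula}
We have $\Delta(h_1h_Ip_1^m)=(4^{-m}-1)\,u_I$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:LP} we may use the connection of Lemma~\ref{lem:connection}. On the slice we have $\eta=f\theta$. Since $2m=k+1$, equation \eqref{eq:nilpotent} gives
\[
p_1(\omega)^m=(df\wedge\theta+f\sigma)^{k+1}=d(f^{2m})\wedge\theta\wedge\sigma^k.
\]
This form is annihilated by $\theta$ and by $\sigma$. Modulo the ideal which these two generate, $\omega$ and $d\omega$ agree with $g^{-1}dg$ and its differential, so $h_i(\omega)$ agrees with $\mu_i$. Thus the form $\alpha$ representing $\Delta(h_1h_Ip_1^m)$ is given on $P^\circ$ by
\[
\alpha=\mu_1\wedge\mu_I\wedge d(f^{2m})\wedge\zeta.
\]

Let $\beta$ be a closed form on $P$ of complementary degree. By Stokes' theorem, the integral of $\mu_1\wedge\mu_I\wedge\zeta\wedge\beta$ over $Z\times\{s\}\times G$ is independent of $s$. Hence
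\[
\int_P\alpha\wedge\beta=\big(f(1)^{2m}-f(0)^{2m}\big)\int_P u_I\wedge\beta.
\]
Since $f(1)=\frac12$ and $f(0)=-1$, the result follows by Poincar\'e duality.
\end{proof}

\section{Independence of the conjugates}

Embed $\SO(3)$ in $G$ by the last three coordinates, so that it contains $\rho(\mathbb{T})$. Put
\[
P_3=(Z\times S^3\times\SO(3))/\mathbb{T}\subset P.
\]
This is a closed oriented manifold. It fibers over the $4$-manifold $(S^3\times\SO(3))/\mathbb{T}$, with fiber $Z$.

\begin{lem}\label{lem:extension}
For each $w$ there is a closed complex-valued form $\beta_w$ on $P_3$ which restricts to $\zeta_w$ on every fiber.
\end{lem}

\begin{proof}
Choose a connection for the free action of $\mathbb{T}$ on $S^3\times\SO(3)$, and let $a$ be its composite with $\lambda$. The form $\tau=da$ is pulled back from a $4$-manifold, so $\tau^3=0$. The forms $\theta_w-a$, $\sigma_w$ and $\tau$ are basic for $\mathbb{T}$, and so they descend to $P_3$. Put
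\[
\beta_w=(\theta_w-a)\wedge\sum_{j=0}^k\sigma_w^j\wedge\tau^{k-j}.
\]
Then $d\beta_w=\sigma_w^{k+1}-\tau^{k+1}$. This is zero by \eqref{eq:nilpotent} and because $k+1=2m\geq3$. On a fiber both $a$ and $\tau$ vanish, which leaves $\theta_w\wedge\sigma_w^k$.
\end{proof}

\begin{prop}\label{prop:independent}
As $w$ runs through the embeddings of $K$, the classes $u_{I,w}$ are linearly independent over $\C$.
\end{prop}

\begin{proof}
First let $I=\emptyset$. The part of $P_3$ inside $P^\circ$ is $Z\times(0,1)\times\SO(3)$. The form $\mu_1\wedge\varrho\,ds$ has top degree on the last two factors, and its integral is $\pm2$. For embeddings $w$ and $w_0$, Lemma~\ref{lem:extension} therefore gives
\[
\int_{P_3}u_{\emptyset,w}\wedge\bigwedge_{w'\neq w_0}\beta_{w'}
=\pm2\int_Z\zeta_w\wedge\bigwedge_{w'\neq w_0}\zeta_{w'}.
\]
The right side vanishes if $w\neq w_0$, since then $\theta_w$ occurs twice. It is nonzero if $w=w_0$, by Lemma~\ref{lem:zeta}. This proves independence.

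For general $I$, pull back by the action map $P\times G\to P$. This map preserves $P^\circ$, where it is multiplication on the factor $G$. Expand the pullback of $u_{I,w}$ in the basis of $H^*(G)$ given by the monomials in the $\mu_i$. As the $\mu_i$ are primitive, the coefficient of $\mu_I$ is $\pm u_{\emptyset,w}$. So a linear relation among the $u_{I,w}$ gives the same relation among the $u_{\emptyset,w}$.
\end{proof}

\begin{cor}\label{cor:periods}
The set of periods of $\Delta(h_1h_Ip_1^m)$ on $P$ is $K$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:formula}, this set is the image of the $\Q$-linear map $u_I:H_*(P;\Q)\to K$. Suppose that the image is a proper subspace. The trace form of $K$ is nondegenerate, so there is a nonzero $x\in K$ with $\mathrm{Tr}_{K/\Q}(xu_I)=0$. That is, $\sum_w w(x)\,u_{I,w}=0$, contrary to Proposition~\ref{prop:independent}.
\end{proof}

\begin{rmk}
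The smallest counterexample obtained in this way has $K$ real quadratic, $q=8$, and the class $h_1p_1^2$ in degree $11$. The cocycle $h_1p_1^m$ is also rigid in codimension $4m+1$. So the product of $\F_K$ with the foliation of a circle by points gives counterexamples in those codimensions too. We do not know whether irrational periods occur for nilpotent foliations in the remaining codimensions.

For $K\neq\Q$, the leaf closures of $\F_K$ are the level sets of $s$. They have codimension $1$ for $0<s<1$ and codimension $2$ for $s=0,1$. By Proposition~\ref{prop:regular}, such a jump occurs in every counterexample.
\end{rmk}

Theorem~\ref{thm:algebraic}, Proposition~\ref{prop:foliation} and Corollary~\ref{cor:periods} together give our main result.

\begin{thm}\label{thm:main}
Consider framed Riemannian foliations of closed manifolds with nilpotent structural Lie algebra.
\begin{enumerate}
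\item Every period of every rigid secondary class of such a foliation is an algebraic number.
\item For every number field $K\subset\R$ and every $m\geq2$ there is such a foliation of codimension $4m$, with leaves of polynomial growth, on which each of the rigid classes $h_1h_Ip_1^m$ has $K$ as its set of periods.
\end{enumerate}
Thus the numbers which occur as periods of rigid secondary classes of these foliations are exactly the real algebraic numbers. In particular, the rationality statement of \cite[Problem 7.3]{Hur} is false.
\end{thm}

\end{document}
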